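\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}[1]{\mathbf{E}\left[{#1}\right]}
\DeclareMathOperator{\var}{var}
\newcommand{\KB}{\mathbf{K}}
\newcommand{\lB}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhr}{d^{\mathrm{HR}}}
\newcommand{\vhr}{v^{\mathrm{HR}}}
\newcommand{\Dhr}{D^{\mathrm{HR}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\vr}{\mathrm{vr}}
\newcommand{\sw}{\mathrm{sw}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Distributed Scalar Quantization for Computing:\\
A Pointwise High-Resolution Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When separately quantized variables are used to compute a function, the
mean-squared error of the result is described at high resolution by a formula
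of Misra, Goyal, and Varshney. We prove this formula in two short steps: the
error is evaluated on the cell containing a fixed point, and it is then
integrated by bounded convergence. The proof needs no second derivatives, no
Riemann sums, and no relation among the resolutions of the encoders. One
further estimate admits point densities with zeros, which occur in the
original examples but are not justified by the original argument. Some
condition at such zeros is unavoidable. We give a counterexample to the
unrestricted statement, together with a necessary and sufficient condition for
the formula to hold. The optimal fixed-rate, variable-rate, and Slepian--Wolf
designs follow by short, self-contained arguments.
\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{uppose} that each of $n$ encoders observes one component of a
random vector $X=(X_1,\ldots,X_n)$ with probability density function (pdf) $f$
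on $[0,1]^n$. Encoder $j$ applies a companding scalar quantizer with $K_j$
levels and point density $\lambda_j$. A decoder collects the $n$ outputs and
forms the best mean-square estimate of a given function $g(X)$. This is the
\emph{distributed functional scalar quantization} (DFSQ) problem of Misra,
Goyal, and Varshney~\cite{MGV}. Their main result \cite[Theorem~9]{MGV} is
that the distortion satisfies
\begin{equation}
\label{eq:main}
d(\KB;\lB)\sim\dhr(\KB;\lB)
=\sum_{j=1}^n\frac{1}{12K_j^2}\,
\E{\left(\frac{\gamma_j(X_j)}{\lambda_j(X_j)}\right)^2}
\qquad\text{as }\min_j K_j\to\infty,
\end{equation}
where $\gamma_j$ measures the sensitivity of $g$ to its $j$th argument and
$\sim$ means that the ratio tends to one. From \eqref{eq:main} they derive
optimal point densities under three kinds of rate constraint
\cite[Theorem~13]{MGV}. The purpose of this paper is to give a simpler route
to both results.

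\subsection{Summary of Main Contributions}
The proof in \cite[Appendix~A]{MGV} bounds the variance of $g$ from above and
below on \emph{every} cell, in terms of the extreme values of the partial
derivatives there. This takes four lemmas, a family of partially averaged
functions, and an iterated decomposition of the variance. The two bounds are
then treated as Riemann sums.

We instead fix a point and follow the one cell that contains it. On that cell,
$g$ is affine up to a negligible error by the definition of the derivative,
and the variance of an affine function on a box is explicit. Bounded
convergence finishes the proof. Cells that meet the singularities of $g$ need
no separate treatment. Steps~1 and~2 in the proof of Theorem~\ref{thm:main}
are the whole argument when the point densities are bounded away from zero.

Zeros of the point densities require care, because the hypotheses printed
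in~\cite{MGV} are not sufficient if they are read as allowing arbitrary zeros.
In Example~\ref{ex:counter}, the distortion of the compander $x^5$ is at least
of order $K^{-9/5}$, although \eqref{eq:main} predicts order $K^{-2}$. We
therefore cannot prove the statement under that reading. We show that the
lower bound in \eqref{eq:main} always holds, and we characterize when the
upper bound does. One additional lemma verifies this criterion under explicit
conditions, which cover the square, maximum, and median examples
of~\cite{MGV}.

The passage from resolution to rate is also shortened. A single direct
argument treats all three rate constraints, in place of the four lemmas of
\cite[Appendix~B]{MGV}. No result from quantization theory is assumed
anywhere.

\subsection{Related Work}
For $n=1$ and $g(x)=x$, formula \eqref{eq:main} is Bennett's
integral~\cite{Bennett}. Proving it through a pointwise limit and dominated
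convergence is the approach of Linder~\cite{Linder}. Kreitmeier and Linder
\cite[Proposition~4.2]{KL} follow that approach for point densities bounded
away from zero on a compact interval. Na and Neuhoff~\cite{NN} treat vector
quantizers by combining convergence of local cell characteristics with a
condition of uniform-integrability type. These works are the closest to ours
in method, and the general strategy is theirs. What we add is its application
to the conditional variance of a nonsmooth function on boxes of arbitrary
shape, and the analysis of zeros. Functional and locally quadratic distortion
measures were studied earlier by Bucklew~\cite{Bucklew} and by Linder, Zamir,
and Zeger~\cite{LZZ}.

The closest later treatment of DFSQ is that of Sun, Misra, and
Goyal~\cite{SMG}, who allow unbounded sources and a simpler decoder. They use
Taylor remainders and Riemann sums, and they assume bounded second derivatives
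and resolutions growing in fixed proportions. Their theorem thus does not
contain that of~\cite{MGV}; for instance, it excludes the maximum and the
median. Ang, Kim, and Pilanci~\cite{AKP} analyze products of two variables by
cellwise expansions under smoothness conditions on the densities.

Several of our ingredients are classical. The variance computation on a small
box is familiar from stratified sampling~\cite{Haber}. The proof of
Lemma~\ref{lem:zeros} begins with a crude form of the Efron--Stein
inequality~\cite{ES}. The entropy limit in Lemma~\ref{lem:rate} goes back to
R\'enyi and Csisz\'ar~\cite{Csiszar}; see \cite[Section~4.2]{KL} for its
relative-entropy form. The final optimization uses the inequalities of
H\"older and Jensen, as in \cite{GG,MGV}, and the usual bit
allocation~\cite{HS}.

\subsection{Structure of Paper}
Section~\ref{sec:multi} sets up the problem and proves \eqref{eq:main}.
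Section~\ref{sec:rate} introduces rate constraints and optimizes the point
densities. Section~\ref{sec:examples} contains examples, including the
counterexample, and Section~\ref{sec:summary} concludes. The rate allocation
is carried out in the Appendix.

\section{Multivariate Functional Quantization}
\label{sec:multi}

\subsection{Definitions}
A \emph{point density} $\lambda_j$ is a pdf on $[0,1]$, and its
\emph{compander} is $w_j(t)=\int_0^t\lambda_j$. At resolution $K_j$, the
points $w_j^{-1}(i/K_j)$ cut $[0,1]$ into $K_j$ intervals. We write $I_j(t)$
for the interval containing $t$, so that
\begin{equation}
\label{eq:mass}
\int_{I_j(t)}\lambda_j=\frac1{K_j}.
\end{equation}
Let $\KB=(K_1,\ldots,K_n)$ and $\lB=(\lambda_1,\ldots,\lambda_n)$. The
\emph{cell} containing $x\in[0,1]^n$ is the box
$S(x)=I_1(x_1)\times\cdots\times I_n(x_n)$. The decoder learns $S(X)$, so the
\emph{distortion-resolution function} is
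\begin{equation}
\label{eq:d}
d(\KB;\lB)=\E{\var(g(X)\mid S(X))}
=\sum_S\,\min_{a\in\mathbb{R}}\int_S(g-a)^2f .
\end{equation}

Let $g_j=\partial g/\partial x_j$, taken to be zero where it does not exist.
The \emph{functional sensitivity profiles} of~\cite{MGV} are
\[
\gamma_j(t)=\left(\E{g_j(X)^2\mid X_j=t}\right)^{1/2},
\]
with the convention $\gamma_j=1$ where the marginal pdf $f_{X_j}$ vanishes.
Lebesgue measure is denoted by $|\cdot|$, logarithms are binary, and
$u^+=\max(u,0)$. An integral without a stated domain extends over the whole
cube or the whole unit interval.

\subsection{Problem Statement}
We seek the behavior of $d$ along an arbitrary sequence of resolution vectors
for which
\[
\eps=1/\min_jK_j\to0 .
\]
The assumptions are labeled to match those of~\cite{MGV}.
\begin{enumerate}
\item[MF1.] $g$ is Lipschitz on $[0,1]^n$, with constant $L$, and is
differentiable almost everywhere.
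\item[MF2.] $f$ is continuous on $[0,1]^n$.
\item[MF3.] Each point density $\lambda_j$ is positive almost everywhere.
\item[MF4.] Each of the numbers
$c_j=\int_0^1f_{X_j}\gamma_j^2/\lambda_j^2$ is positive and finite.
\end{enumerate}
These ask no more than the originals. In MF1 we have dropped the conditions on
second derivatives and Jordan measure; by Rademacher's theorem, every
Lipschitz function now qualifies. The piecewise differentiable companders
of~\cite{MGV} have the form $\int_0^t\lambda_j$, because an everywhere
differentiable function with integrable derivative is the integral of that
derivative \cite[Theorem~7.21]{Rudin}. MF3 is needed for the integrand in MF4
to be defined, and finiteness of $c_j$ is needed for \eqref{eq:main} to make
sense.

Since $\dhr=\sum_jc_j/(12K_j^2)$ lies between two positive constant multiples
of $\eps^2$, formula \eqref{eq:main} is equivalent to $d-\dhr=o(\eps^2)$.

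\subsection{The Distortion-Resolution Function}
We first write both sides of \eqref{eq:main} as integrals over the cube.

\begin{definition}
The \emph{local distortion} and its high-resolution approximation are
\[
v(x)=\frac{1}{\eps^2|S(x)|}\min_a\int_{S(x)}(g-a)^2f,
\qquad
\vhr(x)=\frac{f(x)}{12\eps^2}
\sum_{j=1}^n\frac{g_j(x)^2}{K_j^2\lambda_j(x_j)^2}.
\]
\end{definition}
Thus $\int v=d/\eps^2$ and $\int\vhr=\dhr/\eps^2$.

\begin{theorem}
\label{thm:main}
Assume MF1--4. Then $d\sim\dhr$ in each of the following cases:
\begin{enumerate}
\item[(i)] every $\lambda_j$ is bounded away from zero;
\item[(ii)] $f$ has no zeros in $[0,1]^n$ and the integrands in MF4 are
bounded.
\end{enumerate}
Under MF1--4 alone, $\liminf d/\dhr\ge1$, and $d\sim\dhr$ if and only if the
quantity
\[
\tau=\lim_{M\to\infty}\ \limsup_{\eps\to0}\int(v-M)^+
\]
is zero.
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: one cell.}
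Fix an interior point $x$ at which $g$ is differentiable and
$w_j'(x_j)=\lambda_j(x_j)>0$ for all $j$. Almost every point has these
properties. Write $I_j=I_j(x_j)$ and $S=S(x)$. The interval $I_j$ shrinks to
$x_j$ because $w_j^{-1}$ is continuous, and by \eqref{eq:mass} the difference
quotient of $w_j$ across it is $1/(K_j|I_j|)$. Hence
\begin{equation}
\label{eq:length}
K_j|I_j|\to1/\lambda_j(x_j),
\end{equation}
and $S$ has diameter $O(\eps)$. Let $U$ be uniformly distributed on $S$.
Differentiability at $x$ gives
\[
g(U)=g(x)+\sum_jg_j(x)(U_j-x_j)+o(\eps),
\]
uniformly in $U$. The terms of the sum are independent and are $O(\eps)$, so
\begin{equation}
\label{eq:var}
\var g(U)=\sum_j\frac{g_j(x)^2|I_j|^2}{12}+o(\eps^2)
=\sum_j\frac{g_j(x)^2}{12K_j^2\lambda_j(x_j)^2}+o(\eps^2).
\end{equation}
By its definition, $\eps^2v(x)$ lies between $(\inf_Sf)\var g(U)$ and
$(\sup_Sf)\var g(U)$. Both $\inf_Sf$ and $\sup_Sf$ tend to $f(x)$. Therefore
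\begin{equation}
\label{eq:pointwise}
v-\vhr\to0\quad\text{almost everywhere.}
\end{equation}

\emph{Step 2: integration.}
Suppose that $\lambda_j\ge b>0$ for all $j$. By \eqref{eq:mass}, every side of
every cell has length at most $\eps/b$. Hence $v$ and $\vhr$ are both at most
$nL^2b^{-2}\max f$. Bounded convergence applied to \eqref{eq:pointwise} gives
$(d-\dhr)/\eps^2\to0$. This proves case~(i).

\emph{Step 3: the general criterion.}
Without a lower bound on the $\lambda_j$, bounded convergence still applies to
$\min(v,M)-\min(\vhr,M)$ for each fixed $M$. It gives
\[
\frac{d-\dhr}{\eps^2}=\int(v-M)^+-\int(\vhr-M)^++o(1).
\]
Now $\vhr\le f\sum_jg_j^2/\lambda_j^2$, and this bound is integrable by MF4
and does not depend on $\KB$. The subtracted integral therefore tends to zero
as $M\to\infty$, uniformly in $\KB$. It follows that the left side has
nonnegative lower limit and has upper limit $\tau$. This proves the last
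sentence of the theorem. Lemma~\ref{lem:zeros} below shows that $\tau=0$ in
case~(ii).
\end{IEEEproof}

We make two remarks.
\begin{enumerate}
\item Beyond its printed hypotheses, the proof in~\cite{MGV} uses continuity
of $\lambda_j$ and Riemann integrability, hence boundedness, of
$fg_j^2/\lambda_j^2$. Given these two properties, case~(i) applies when no
$\lambda_j$ has a zero, and case~(ii) applies when $f$ has none. In the
remaining situation both have zeros, and there \eqref{eq:main} can fail
(Example~\ref{ex:counter}). Lemma~\ref{lem:zeros} gives an explicit sufficient
condition for that situation as well.
\item Steps~1 and~2 remain valid if the minimizing $a$ is replaced by the
value of $g$ at the center of the cell, since $\E{(g(U)-a)^2}$ then has the
expansion \eqref{eq:var}. In case~(i), midpoint decoding as in~\cite{SMG} thus
attains $\dhr$ asymptotically for Lipschitz functions too.
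\end{enumerate}

\subsection{Point Densities with Zeros}
Near a zero of $\lambda_j$, quantizer intervals are much longer than $1/K_j$.
They do no harm provided that $g$ varies little across them on average.

\begin{definition}
\label{def:envelope}
Let $Y=(Y_1,\ldots,Y_n)$ have independent components and a bounded pdf $\rho$
on $[0,1]^n$, with $f\le F\rho$ for some constant $F$. (The choice
$\rho\equiv1$ is always available.) The $j$th \emph{envelope} relative to
$\rho$ is
\[
\Gamma_j(t)=\sup_{K_j\ge1}K_j\int_{I_j(t)}\sigma_j,
\quad\text{where}\quad
\sigma_j(s)=\left(\E{g_j(Y_1,\ldots,Y_{j-1},s,Y_{j+1},\ldots,Y_n)^2}\right)^{1/2}.
\]
\end{definition}
For independent sources one may take $\rho=f$. The condition in the next lemma
is then the finiteness in MF4, with the limit
$\gamma_j/\lambda_j=\lim K_j\int_{I_j}\sigma_j$ replaced by a supremum.

\begin{lemma}
\label{lem:zeros}
Assume MF1--4. If, for some $\rho$, $\E{\Gamma_j(Y_j)^2}<\infty$ for all $j$,
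then $\tau=0$. This condition holds in case~(ii) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{IEEEproof}
Let
\[
\omega_j(x)=\int_{I_j(x_j)}|g_j(x_1,\ldots,x_{j-1},s,x_{j+1},\ldots,x_n)|\,ds .
\]
Since $g$ is Lipschitz, $\omega_j(x)$ bounds the change in $g$ when $x_j$
alone is moved within its interval. Take a cell $S$ with $\int_S\rho>0$; on
the other cells $v=0$. Draw two independent points from $\rho$ conditioned on
$S$, and pass from one to the other a coordinate at a time. Every intermediate
point has the same distribution, because $\rho$ is a product and $S$ is a box.
The Cauchy--Schwarz inequality then gives
$\var(g(Y)\mid Y\in S)\le n\sum_j\E{\omega_j(Y)^2\mid Y\in S}$. As
$f\le F\rho$, we obtain
\begin{equation}
\label{eq:cellbound}
\int_Sv\le\frac{nF}{\eps^2}\sum_j\int_S\omega_j^2\rho .
\end{equation}

Fix $m>0$, and call an interval $I_j$ \emph{long} if $K_j|I_j|>m$. If the
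$j$th side of $S$ is not long, then $\omega_j\le Lm\eps$ on $S$. Such sides
contribute at most $M|S|$ in total to \eqref{eq:cellbound}, where
$M=n^2FL^2m^2\sup\rho$. Since $v$ is constant on each cell, summing over cells
gives
\[
\int(v-M)^+
\le\frac{nF}{\eps^2}\sum_j\E{\omega_j(Y)^2\,\mathbf{1}\{I_j(Y_j)\text{ long}\}}
\le nF\sum_j\E{\Gamma_j(Y_j)^2\,\mathbf{1}\{I_j(Y_j)\text{ long}\}}.
\]
The second step is Minkowski's integral inequality, in the form
\[
\left(\E{\omega_j(Y)^2\mid Y_j=t}\right)^{1/2}
\le\int_{I_j(t)}\sigma_j\le\eps\,\Gamma_j(t).
\]
By \eqref{eq:length}, $I_j(t)$ is eventually not long for almost every $t$
with $\lambda_j(t)>1/m$. Dominated convergence yields
\[
\tau\le nF\sum_j\E{\Gamma_j(Y_j)^2\,\mathbf{1}\{\lambda_j(Y_j)\le1/m\}},
\]
and by MF3 the right side tends to zero as $m\to\infty$.

In case~(ii), take $\rho\equiv1$. Then
$(\min f)\sigma_j^2\le f_{X_j}\gamma_j^2$, so $\sigma_j\le C\lambda_j$ almost
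everywhere for some constant $C$. By \eqref{eq:mass}, $\Gamma_j\le C$.
\end{IEEEproof}

\section{Rate Constraints and Optimal Point Densities}
\label{sec:rate}
Let $K=\prod_jK_j$. Under fixed-rate, variable-rate, and Slepian--Wolf coding,
the total rates are respectively
\[
r_{\fr}=\log K,\qquad r_{\vr}=\sum_jH(I_j(X_j)),\qquad r_{\sw}=H(S(X)).
\]
A statement without subscripts refers to any one of the three cases. The
\emph{distortion-rate function} is
$D(R;\lB)=\inf\{d(\KB;\lB):r(\KB)\le R\}$.

\subsection{Connecting Resolution to Rate}
Define the offsets
\[
\kappa_{\fr}=0,\qquad
\kappa_{\vr}=\sum_j\bigl(h(X_j)+\E{\log\lambda_j(X_j)}\bigr),\qquad
\kappa_{\sw}=h(X)+\sum_j\E{\log\lambda_j(X_j)},
\]
where $h$ is differential entropy. Because $f$ is bounded, the differential
entropies are finite and $\E{\log\lambda_j(X_j)}<\infty$.

\begin{lemma}
\label{lem:rate}
Assume MF2--3, and let $\kappa$ be finite. Then $r\ge\log K+\kappa$ for every
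$\KB$, and $r-\log K\to\kappa$ as $\eps\to0$.
\end{lemma}

\begin{IEEEproof}
The fixed-rate case is trivial, and the variable-rate case follows by applying
the Slepian--Wolf case to each marginal. For the latter, put
$\Lambda(x)=\prod_j\lambda_j(x_j)$, $p(x)=K\int_{S(x)}f$, and
$\psi(u)=u\log u$. Every cell has $\int_S\Lambda=1/K$, so
\[
\log K-r_{\sw}=\int\psi(p)\Lambda,
\qquad
-\kappa_{\sw}=\int\psi(f/\Lambda)\Lambda .
\]
On each cell, $p$ is the $\Lambda$-weighted average of $f/\Lambda$. By
Jensen's inequality, the first integral is thus at most the second. By
\eqref{eq:length} and the continuity of $f$, we have $p\to f/\Lambda$ almost
everywhere. Since $\psi\ge-1$, Fatou's lemma gives the opposite inequality in
the limit.
\end{IEEEproof}

\subsection{The Distortion-Rate Functions}
The three expressions of \cite[Lemma~12]{MGV} can be written together as
\begin{equation}
\label{eq:Dhr}
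\Dhr(R;\lB)=\frac n{12}\Bigl(\prod_jc_j\Bigr)^{1/n}2^{-2(R-\kappa)/n}.
\end{equation}

\begin{lemma}
\label{lem:DR}
Assume MF1--4, and let $\kappa$ be finite. Then
$\liminf_{R\to\infty}D(R;\lB)/\Dhr(R;\lB)\ge1$. If $d\sim\dhr$, then
$D\sim\Dhr$.
\end{lemma}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

\subsection{Asymptotically Optimal Distributed Quantizers}
The designs of \cite[Theorem~13]{MGV} are
$\lambda_j^*\propto(\gamma_j^2f_{X_j})^{1/3}$ for fixed-rate coding and
$\lambda_j^*\propto\gamma_j$ in the other two cases. With
$\|u\|_{1/3}=(\int u^{1/3})^3$, their predicted distortions are
$D^*(R)=\frac n{12}A^{1/n}2^{-2R/n}$, where
\[
A_{\fr}=\prod_j\|\gamma_j^2f_{X_j}\|_{1/3},\qquad
A_{\vr}=\prod_j2^{2h(X_j)+2\E{\log\gamma_j(X_j)}},\qquad
A_{\sw}=2^{2h(X)}\prod_j2^{2\E{\log\gamma_j(X_j)}}.
\]

\begin{theorem}
\label{thm:design}
Assume MF1--2, and suppose that the predicted distortion is not zero, i.e.,
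$A>0$.
\begin{enumerate}
\item[(a)] Every $\lB$ satisfying MF3--4 has
$\liminf_{R\to\infty}D(R;\lB)/D^*(R)\ge1$.
\item[(b)] If $\lB^*$ satisfies MF3 and has $\tau=0$, then
$D(R;\lB^*)\sim D^*(R)$, so $\lB^*$ is asymptotically optimal. The condition
$\tau=0$ is automatic if $f$ has no zeros or if every $\lambda_j^*$ is bounded
away from zero.
\item[(c)] With no condition on $\lB^*$, the point densities
$\lambda_j^\eta=(\lambda_j^*+\eta)/(1+\eta)$ satisfy
\[
\lim_{\eta\downarrow0}\ \lim_{R\to\infty}D(R;\lB^\eta)/D^*(R)=1 .
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
H\"older's inequality with $\int\lambda_j=1$, and Jensen's inequality, give
respectively
\begin{equation}
\label{eq:opt}
c_j\ge\|\gamma_j^2f_{X_j}\|_{1/3},
\qquad
\log c_j+2\E{\log\lambda_j(X_j)}\ge2\E{\log\gamma_j(X_j)},
\end{equation}
with equality at the corresponding $\lambda_j^*$. In the two entropy-coded
cases, $A>0$ makes the last expectation finite, so $\kappa$ is finite under
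MF4. Substituting \eqref{eq:opt} in \eqref{eq:Dhr} gives $\Dhr\ge D^*$, and
Lemma~\ref{lem:DR} proves~(a).

For $\lB^*$, the integrand in MF4 is a multiple of
$(\gamma_j^2f_{X_j})^{1/3}$ or of $f_{X_j}$. It is therefore bounded, with
positive integral. Part~(b) now follows from Theorem~\ref{thm:main},
Lemma~\ref{lem:DR}, and the equality in \eqref{eq:opt}.

Each $\lB^\eta$ satisfies MF3--4, has finite $\kappa$, and falls under
case~(i). Hence $D(R;\lB^\eta)\sim\Dhr(R;\lB^\eta)$. As $\eta\downarrow0$,
monotone convergence applied to $\lambda_j^*+\eta$ shows that the left side of
the relevant inequality in \eqref{eq:opt} tends to its right side. This
proves~(c).
\end{IEEEproof}

\section{Examples}
\label{sec:examples}
The first two examples revisit designs from~\cite{MGV} whose point densities
have zeros. The third shows that such zeros cannot be allowed without
restriction.

\smallskip
\begin{example}[Uniform source]
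Let $f\equiv1$. Examples~1, 4, and~5 of~\cite{MGV} concern the square of one
variable, the maximum of $n$ variables, and the median of $2m+1$ variables.
These functions are Lipschitz, and $\gamma_j^2(t)$ equals $4t^2$, $t^{n-1}$,
and $\binom{2m}{m}t^m(1-t)^m$, respectively. In each case $\gamma_j$ is
positive on $(0,1)$ and $\log\gamma_j$ is integrable, so
Theorem~\ref{thm:design}(b) applies. For the maximum, it confirms the values
found in~\cite{MGV}:
\[
D_{\fr}(R;\lB^*)\sim\frac{9n}{4(n+2)^3}\,2^{-2R/n},
\qquad
D_{\vr}(R;\lB^*)\sim\frac n{12}\,e^{1-n}\,2^{-2R/n}.
\]
\hfill$\Box$
\end{example}

\smallskip
\begin{example}[A common zero]
Example~2 of~\cite{MGV} has $n=1$, $f(x)=3x^2$, $g(x)=x^2$, and
$w(x)=x^{7/3}$. Both $f$ and $\lambda$ vanish at the origin. Take
$\rho\equiv1$, so that $\sigma(s)=2s$. If $I(t)$ has endpoints $a<b$, then
\[
K\int_{I(t)}\sigma=\frac{b^2-a^2}{b^{7/3}-a^{7/3}}\le b^{-1/3}\le t^{-1/3}.
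\]
The envelope is square integrable, so Lemma~\ref{lem:zeros} gives
\eqref{eq:main}.\hfill$\Box$
\end{example}

\smallskip
\begin{example}[Failure under MF1--4 alone]
\label{ex:counter}
Let $n=1$. Choose a smooth function $\beta:(0,1]\to[2,5]$ with
$\beta(x/2)=\beta(x)$, equal to $5$ on $[0.6,0.7]$ and to $2$ on $[0.8,0.9]$.
Define
\[
f(x)=Cx^{12-2\beta(x)},\qquad g(x)=\int_0^xt^{\beta(t)}\,dt,\qquad w(x)=x^5,
\]
where $f(0)=0$ and $C$ normalizes $f$. Then $f$ is continuous on $[0,1]$ and
positive on $(0,1]$. The function $g$ is strictly increasing, Lipschitz, and
smooth on $(0,1]$. Since $\gamma^2f=Cx^{12}$, the integrand in MF4 is the
polynomial $Cx^4/25$. The hypotheses of~\cite{MGV} are thus met in the same
sense as in the preceding example. Moreover, $\lambda(x)=5x^4$ is exactly the
fixed-rate design $\lambda^*$.

The first cell is $[0,K^{-1/5}]$. Let $q$ be the integer power of two in
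$(\frac12K^{-1/5},K^{-1/5}]$. On $[0.3q,0.35q]$ and on $[0.6q,0.7q]$ we have
$f(x)=Cx^2$, so each of these intervals has probability $\Omega(q^3)$. Between
them lies $[0.4q,0.45q]$, on which $g'(x)=x^2$ and $g$ rises by $\Omega(q^3)$.
Any estimate for this cell therefore errs by $\Omega(q^3)$ throughout one of
the two intervals. Consequently
\[
d(K;\lambda^*)=\Omega(q^9)=\Omega(K^{-9/5}),
\]
and $d/\dhr\to\infty$. Also $D_{\fr}(R;\lambda^*)=\Omega(2^{-9R/5})$, whereas
the uniform quantizer achieves $O(2^{-2R})$. Thus $\lambda^*$ is not
asymptotically optimal, and the condition in Theorem~\ref{thm:design}(b)
cannot be omitted either.

The argument of \cite[Appendix~A]{MGV} fails here because its sums evaluate
$f$, $g'$, and $\lambda$ at different points of each cell. When $1/\lambda$ is
unbounded, such sums need not converge to the integral of
$f(g')^2/\lambda^2$.\hfill$\Box$
\end{example}

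\section{Summary}
\label{sec:summary}
The high-resolution formula of DFSQ follows from differentiability at a single
point and bounded convergence. The same argument determines its scope:
\begin{enumerate}
\item Under MF1--4 the formula is always an asymptotic lower bound.
\item It is exact if and only if $\tau=0$. This holds for point densities
bounded away from zero, for positive source densities with bounded integrands
in MF4, and whenever the envelopes are square integrable.
\item The optimal distortion constants of~\cite{MGV}, when nonzero, are the
correct infima over companders for every Lipschitz function and continuous
source density. This remains so when the nominal design fails to attain them.
\end{enumerate}

\appendix[Proof of Lemma~\ref{lem:DR}]
\emph{Every resolution must diverge.}
Fix $j$ and $k$. We show that $d$ is bounded away from zero over all $\KB$
with $K_j=k$. Since $c_j>0$, there is an interior point $x$ with $f(x)>0$ and
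$g_j(x)\ne0$ such that $x_j$ is interior to $I_j(x_j)$. For a sufficiently
short nonzero step $z$ along the $j$th axis, we have $g(x+z)\ne g(x)$ and
$f(x+z)>0$, and $x_j+z_j$ is interior to the same interval. By continuity,
there are a ball $B$ about $x$ and a number $a>0$ such that, for all $y\in B$,
\[
I_j(y_j+z_j)=I_j(y_j),\qquad \min\{f(y),f(y+z)\}\ge a,\qquad
|g(y+z)-g(y)|\ge2a .
\]
The points $y$ and $y+z$ share a cell whatever the other resolutions are, so
the decoder errs by at least $a$ at one of them. Integrating over $B$ and over
$B+z$ gives $2d\ge a^3|B|$. Hence $d\to0$ forces $\min_jK_j\to\infty$.

\emph{Lower bound.}
By Lemma~\ref{lem:rate}, the constraint $r\le R$ implies $K\le2^{R-\kappa}$.
In particular, the infimum defining $D$ is attained. Take a sequence
$R\to\infty$ along which $D/\Dhr$ tends to its lower limit, which we may
assume finite. The minimizing vectors $\KB$ have $d\to0$, and so
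$\min_jK_j\to\infty$. Theorem~\ref{thm:main} and the arithmetic--geometric
mean inequality now give
\[
D\ge(1-o(1))\sum_j\frac{c_j}{12K_j^2}
\ge(1-o(1))\,\frac n{12}\Bigl(\prod_jc_j\Bigr)^{1/n}K^{-2/n}
\ge(1-o(1))\,\Dhr .
\]

\emph{Upper bound.}
Fix $\delta>0$. Define $s$ by $s^n\prod_j\sqrt{c_j}=2^{R-\kappa-\delta}$, and
let $K_j=\lceil s\sqrt{c_j}\,\rceil$. By Lemma~\ref{lem:rate}, the rate is
$R-\delta+o(1)$, so this choice is feasible for large $R$. If $d\sim\dhr$, its
distortion is asymptotic to $n/(12s^2)=2^{2\delta/n}\Dhr$. Letting
$\delta\downarrow0$ completes the proof.

\begin{thebibliography}{99}

\bibitem{MGV}
V.~Misra, V.~K. Goyal, and L.~R. Varshney, ``Distributed scalar quantization
for computing: High-resolution analysis and extensions,'' \emph{IEEE Trans.
Inf. Theory}, vol.~57, no.~8, 2011; arXiv:0811.3617.

\bibitem{Bennett}
W.~R. Bennett, ``Spectra of quantized signals,'' \emph{Bell Syst. Tech. J.},
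vol.~27, no.~3, 1948.

\bibitem{Linder}
T.~Linder, ``On asymptotically optimal companding quantization,''
\emph{Probl. Control Inf. Theory}, vol.~20, no.~6, 1991.

\bibitem{KL}
W.~Kreitmeier and T.~Linder, ``High-resolution scalar quantization with
R\'enyi entropy constraint,'' arXiv:1008.1744, version of July 2011.

\bibitem{NN}
S.~Na and D.~L. Neuhoff, ``Bennett's integral for vector quantizers,''
\emph{IEEE Trans. Inf. Theory}, vol.~41, no.~4, 1995.

\bibitem{Bucklew}
J.~A. Bucklew, ``Multidimensional digitization of data followed by a
mapping,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~1, 1984.

\bibitem{LZZ}
T.~Linder, R.~Zamir, and K.~Zeger, ``High-resolution source coding for
non-difference distortion measures: Multidimensional companding,''
\emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, 1999.

\bibitem{SMG}
J.~Z. Sun, V.~Misra, and V.~K. Goyal, ``Distributed functional scalar
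quantization simplified,'' arXiv:1206.1299, 2012.

\bibitem{AKP}
C.~Ang, S.~Kim, and M.~Pilanci, ``Optimal scalar quantization for matrix
multiplication: Closed-form density and phase transition,'' arXiv:2603.19559,
2026.

\bibitem{Haber}
S.~Haber, ``A modified Monte-Carlo quadrature,'' \emph{Math. Comp.}, vol.~20,
1966.

\bibitem{ES}
B.~Efron and C.~Stein, ``The jackknife estimate of variance,'' \emph{Ann.
Statist.}, vol.~9, no.~3, 1981.

\bibitem{Csiszar}
I.~Csisz\'ar, ``Generalized entropy and quantization problems,'' in
\emph{Trans. Sixth Prague Conf. Information Theory, Statistical Decision
Functions, Random Processes}. Prague: Academia, 1973.

\bibitem{GG}
R.~M. Gray and A.~H. Gray, Jr., ``Asymptotically optimal quantizers,''
\emph{IEEE Trans. Inf. Theory}, vol.~23, no.~1, 1977.

\bibitem{HS}
J.~J.~Y. Huang and P.~M. Schultheiss, ``Block quantization of correlated
Gaussian random variables,'' \emph{IEEE Trans. Commun. Syst.}, vol.~11, no.~3,
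1963.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd~ed. New York: McGraw-Hill,
1987.

\end{thebibliography}
\end{document}
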